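\documentclass[12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathsf a}
\newcommand{\fb}{\mathsf b}
\newcommand{\fc}{\mathsf c}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}

\begin{document}
\title{A linear threshold for cordial labelings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian group of order $k$. A graph is $A$-cordial if its
vertices can be labeled by elements of $A$ so that both the vertex labels and
the sums along the edges are distributed as evenly as possible. Hovey
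conjectured in 1991 that every tree is $\Z_k$-cordial, which is known for
$k\le7$. Erickson et al.\ conjectured that, for every $A$, all but finitely
many trees are $A$-cordial. We prove that every tree with at least $Ck$
vertices is $A$-cordial, where $C$ is an absolute constant. This settles the
second conjecture with a threshold of optimal order, and proves the first for
all trees with at least $Ck$ vertices. We also prove Cahit's conjecture on
$k$-equitable labelings for all trees with at least $Ck^7$ vertices.
\end{abstract}

\section{Introduction}
In a graph labeling problem, each edge receives a label computed from the
labels of its ends, and one seeks vertex labels for which the edge labels have
a prescribed distribution. The two best known examples concern trees. The
\emph{graceful tree conjecture} (see \cite{Rosa}) says that the vertices of any
$n$-vertex tree can be labeled bijectively by $0,\dots,n-1$ so that the
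absolute differences along the edges are distinct. The \emph{harmonious
labeling conjecture} of Graham and Sloane \cite{GS} is its analogue for sums
in a cyclic group. We refer to Gallian \cite{Gallian} for a survey.

When there are fewer labels than vertices, one asks instead for an even
distribution. Let $A$ be a finite abelian group. A labeling $f:V(G)\to A$ gives
the edge $uv$ the label $f(u)+f(v)$. It is \emph{$A$-cordial} if the numbers of
vertices carrying any two elements of $A$ differ by at most one, and the same
holds for the edges. A graph with such a labeling is also called $A$-cordial.
Cahit \cite{Cahit87} showed that all trees are $\Z_2$-cordial. Hovey
\cite{Hovey} introduced the general notion and made the following conjecture.

\begin{conjecture}[Hovey \cite{Hovey}]\label{conj:hovey}
Every tree is $\Z_k$-cordial for every $k$.
\end{conjecture}

Hovey proved this for caterpillars, and for all trees when $k\le5$. The case
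$k=6$ is due to Driscoll, Krop and Nguyen \cite{DKN}, and the case $k=7$ to
Driscoll \cite{Driscoll}. When $k$ is the number of edges, the statement is the
Graham--Sloane conjecture, which M\"uyesser and Pokrovskiy \cite{MP} proved for
large trees of bounded degree. They remark, without giving details, that their
methods can also confirm Conjecture~\ref{conj:hovey} when $k$ is large in terms
of the maximum degree.

Other groups do have exceptions. Patrias and Pechenik \cite{PP} showed that
for $d\ge2$ the paths on $2^d$ and $2^d+1$ vertices are not $\Z_2^d$-cordial.
They conjectured that each group has only finitely many exceptional paths, and
Cichacz \cite{Cichacz} proved this. Erickson et al.\ \cite{Erickson} showed
that $P_4$ and $P_5$ are the only trees that are not $\Z_2^2$-cordial, and
proposed the following.

\begin{conjecture}[Erickson et al.\ \cite{Erickson}]\label{conj:weak}
For every finite abelian group $A$, all but finitely many trees are
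$A$-cordial.
\end{conjecture}

Our main result proves Conjecture~\ref{conj:weak} with a linear threshold.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every finite abelian group
$A$, every tree with at least $C|A|$ vertices is $A$-cordial.
\end{theorem}

The exceptional paths above show that this is best possible up to the value of
$C$. The theorem proves Conjecture~\ref{conj:hovey} for all $n$-vertex trees
and all $k\le n/C$, with no restriction on the degrees. It does not cover the
range $k>n/C$, which contains the Graham--Sloane conjecture.

There is a parallel question for differences. A labeling
$f:V(G)\to\{0,\dots,k-1\}$ is \emph{$k$-equitable} \cite{Cahit90} if the vertex
labels and the edge labels $|f(u)-f(v)|$ are both evenly distributed over
$\{0,\dots,k-1\}$ in the same sense. Cahit conjectured that every tree has such
a labeling for every $k$ (see \cite{Gallian,SS}). The case $k=2$ is again
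\cite{Cahit87}, and Speyer and Szaniszl\'o \cite{SS} proved the case $k=3$. We
show that for each $k$ there are at most finitely many exceptions.

\begin{theorem}\label{thm:equitable}
There is an absolute constant $C$ such that, for every $k\ge2$, every tree with
at least $Ck^7$ vertices has a $k$-equitable labeling.
\end{theorem}

To obtain approximate labelings, we label a small separator first and then
round a fractional choice of states for the remaining components. This is the
method of Beck and Fiala \cite{BF}, in a version with several states as in
\cite{DS}. Lin and Zeng \cite{LZ} use such a rounding of block states, together
with a separately colored exceptional set, for judicious partitions. Most of our
work goes into removing the error exactly. For this we use the standard
dichotomy between leaves and bare paths (see \cite{Kriv}) and a theorem of
M.~Hall \cite{Hall}. Sections~\ref{sec:many} and~\ref{sec:few} treat trees with
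many and with few non-leaf vertices, and Section~\ref{sec:main} combines the
cases. Theorem~\ref{thm:equitable} is proved in Section~\ref{sec:equitable},
which depends only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $A$ is an abelian group of order $k\ge2$ and $T$ is a tree with
$n\ge3$ vertices. A vertex is \emph{inner} if it is not a leaf, and is a
\emph{support vertex} if it is adjacent to a leaf. The inner vertices induce a
subtree $T^\circ$. We write $m$ for the number of inner vertices and $\sigma$
for the number of support vertices. A \emph{bare path} is a path in $T^\circ$
whose interior vertices have degree two in $T$. Constants in $O(\cdot)$ are
absolute.

We identify multisets on $A$ with vectors in $\Z^A$. Let $[a]$ be the unit
vector at $a$, and let $\one=\sum_{a\in A}[a]$. The \emph{size} of $Z\in\Z^A$
is $\sum_aZ(a)$, its \emph{sum} is the group element $\sum_aZ(a)a$, and its
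\emph{oscillation} is $\max_aZ(a)-\min_aZ(a)$. We call $Z$ \emph{balanced} if
its oscillation is at most one. A sequence is \emph{flat} if it contains every
element of $A$ equally often. A flat sequence whose length is divisible by
$2k$ has sum zero.

For a partial labeling, $X$ denotes the multiset of labels of the labeled
vertices, and $Y$ the multiset of labels of the edges with both ends labeled.
The \emph{load} is the largest coordinate of $X$ and $Y$. Thus a labeling of
$T$ is cordial exactly when $X$ and $Y$ are balanced.

\begin{lemma}\label{lem:trivial}
If $m\le n/k$, then $T$ has an $A$-cordial labeling and a $k$-equitable
labeling.
\end{lemma}
\begin{proof}[\bf Proof.]
Give all inner vertices the label $0$, and label the leaves so that $X$ is
balanced and $X(0)=\lceil n/k\rceil$. For either rule of labeling the edges we
have $Y=X-[0]$, which is balanced.
\end{proof}

We use the Beck--Fiala argument in the following form.

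\begin{lemma}\label{lem:round}
Let $\xi_1,\dots,\xi_N$ be random vectors in $\R^d$, each taking finitely many
values, all of $\ell_1$-norm at most $L$. Then one can choose a value $z_j$ of
each $\xi_j$ so that
$\bigl\|\sum_jz_j-\sum_j\mathbb E\xi_j\bigr\|_\infty\le2L$.
\end{lemma}
\begin{proof}[\bf Proof.]
Start with the weights $y_{j,z}=\mathbb P(\xi_j=z)$. Suppose that $r>0$ weights
lie in $(0,1)$. They belong to at most $r/2$ indices $j$. Call a coordinate $c$
active if the total of $|z(c)|$ over these $r$ pairs $(j,z)$ exceeds $2L$.
Fewer than $r/2$ coordinates are active. Hence the $r$ weights can be moved
along a line, preserving each $\sum_zy_{j,z}$ and each active coordinate of
$\sum_{j,z}y_{j,z}z$, until one of them reaches $0$ or $1$. Repeat until all
weights are integral. A coordinate does not change while it is active, and it
changes by at most $2L$ in total afterwards.
\end{proof}

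In a rooted tree, write $u\wedge v$ for the lowest common ancestor of $u$ and
$v$. A vertex set is \emph{closed} if it is closed under $\wedge$. We fix
arbitrary roots for $T$ and $T^\circ$.

\begin{lemma}\label{lem:tree}
Let $F$ be a rooted tree with $N$ vertices.
\begin{enumerate}
\item If $S$ is nonempty and closed, then each component of $F-S$ sends one or
two edges to $S$, and at most $|S|$ components send two.
\item Any vertices $u_1,\dots,u_r$ lie in a closed set of size at most $2r$.
This set can be ordered so that each vertex has at most two earlier neighbors
and each $u_j$ is among the first $2j$ vertices.
\item For every integer $s\ge1$, one can delete at most $N/s$ vertices so that
every remaining component has at most $s$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof.]
If two vertices of $S$ had parents in the same component of $F-S$, their lowest
common ancestor would lie in that component. So each component sends at most
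one edge down to $S$, and at most one up. This gives (i).

For (ii), let $S$ be nonempty and closed, and let $v\notin S$. Choose
$u_0\in S$ with $w=v\wedge u_0$ as low as possible. For $u\in S$, either
$v\wedge u=w\wedge u=w$ or $v\wedge u=w\wedge u=u_0\wedge u$. Hence
$S\cup\{w\}$ and $S\cup\{w,v\}$ are closed. Insert $u_1,u_2,\dots$ in this way.
Every initial segment is closed, so (i) bounds the number of earlier neighbors.

For (iii), repeatedly select a lowest vertex whose subtree has at least $s$
vertices, and discard that subtree. The selected vertices form the required
set.
\end{proof}

\begin{lemma}\label{lem:paths}
Let $m\ge2$ and $\ell\ge1$. There are edge-disjoint bare paths of length $\ell$
covering all but at most $2\sigma\ell$ edges of $T^\circ$.
\end{lemma}
\begin{proof}[\bf Proof.]
The leaves of $T^\circ$ are support vertices, so fewer than $\sigma$ vertices
have degree at least three in $T^\circ$. These vertices and the support
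vertices split $T^\circ$ into fewer than $2\sigma$ bare paths. Cut each into
paths of length $\ell$ and a shorter remainder.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $K>0$, and let a forest be labeled in an order in which each vertex has at
most two earlier neighbors. Suppose that the $j$th vertex is offered at least
$3j/K$ elements of $A$, which may depend on earlier choices. Then the labels
can be chosen so that the load is at most $K+2$.
\end{lemma}
\begin{proof}[\bf Proof.]
At step $j$, fewer than $j/K$ vertex labels and fewer than $j/K$ edge labels
have been used at least $K$ times. Avoiding these labels excludes fewer than
$3j/K$ choices. Each step increases any multiplicity by at most two.
\end{proof}

\section{Trees with many inner vertices}\label{sec:many}
We begin with trees for which $m/k$ exceeds a large constant. The tools of the
first subsection are needed again in Section~\ref{sec:few}.

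\subsection{Labeling the leaves}

\begin{theorem}[Hall \cite{Hall}]\label{thm:hall}
Let $G$ be an abelian group of order $N$, and let $d_1,\dots,d_N\in G$ have sum
zero. There is an enumeration $x_1,\dots,x_N$ of $G$ such that the elements
$x_j+d_j$ are distinct.
\end{theorem}

\begin{corollary}\label{cor:hall}
Let $k\mid N$, and let $d_1,\dots,d_N\in A$ have sum zero.
\begin{enumerate}
\item There is a flat sequence $(x_j)$ such that $(x_j+d_j)$ is flat.
\item For any flat sequence $p_1,\dots,p_N$, the $d_j$ can be reordered so that
$(p_j+d_j)$ is flat.
\end{enumerate}
\end{corollary}
\begin{proof}[\bf Proof.]
For (i), apply Theorem~\ref{thm:hall} to the elements $(d_j,0)$ of
$A\times\Z_{N/k}$. For (ii), permute the pairs $(x_j,d_j)$ so that $x_j=p_j$.
\end{proof}

\begin{lemma}\label{lem:finish}
For any $c,p_1,\dots,p_r\in A$ there are $x_1,\dots,x_r\in A$ such that
$[c]+\sum_j[x_j]$ and $\sum_j[x_j+p_j]$ are balanced. In particular, if a
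subtree containing $T^\circ$ has a labeling with $X=s\one+[c]$ and $Y=s\one$
for some $s$, then $T$ is $A$-cordial.
\end{lemma}
\begin{proof}[\bf Proof.]
If $r<k$, extend $(p_j)$ to a sequence of length $k$ and sum zero, and apply
Theorem~\ref{thm:hall}. Then add a common element to $x_1,\dots,x_r$ so that
none of them equals $c$. If $r\ge k$, choose $x_1,\dots,x_{k-1}$ in this way,
and choose $x_k$ so that $x_k+p_k$ is the one missing sum. Then
$[c]+\sum_{j\le k}[x_j]=\one+[x_k]$ and $\sum_{j\le k}[x_j+p_j]=\one$. We
finish by induction, with $x_k$ in place of $c$. For the last assertion, let
the $p_j$ be the labels of the neighbors of the unlabeled leaves.
\end{proof}

The next lemma uses a switching argument like the one that Cameron and Wanless
\cite{CW} applied to diagonals of Latin squares.

\begin{lemma}\label{lem:match}
Let $Z,Z'$ be multisets on $A$ of the same size $N\ge1$, with multiplicities at
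most an integer $s$. Suppose that $W\subseteq A$ contains all but at most
$N/(4s)$ elements of the set $\{y-x:x\in Z,\,y\in Z'\}$. Then $Z$ and $Z'$ can
be matched into pairs $(x,y)$ so that all differences $y-x$ lie in $W$ and each
occurs at most $6s$ times.
\end{lemma}
\begin{proof}[\bf Proof.]
Put $b_d=6s$ for $d\in W$ and $b_d=0$ otherwise. For a matching, let $n_d$ be
the number of pairs with difference $d$, and choose a matching that minimizes
$\sum_d\max\{n_d-b_d,0\}$. Call $d$ full if $n_d\ge b_d-1$. The number of full
elements in the difference set is at most
\[
 \frac N{4s}+\frac N{5s}<\frac N{2s}.
\]
Suppose that a pair $(x,y)$ has $n_{y-x}>b_{y-x}$. A given element equals
$y'-x$ or $y-x'$ for at most $2s$ pairs $(x',y')$. So there is a pair for which
neither is full, and it is different from $(x,y)$. Replacing the two pairs by
$(x,y')$ and $(x',y)$ decreases the minimized quantity, a contradiction.
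\end{proof}

To \emph{realize} a pair $(x,y)$ means to give the label $x$ to an unlabeled
leaf whose neighbor has label $y-x$. This adds $[x]$ to $X$ and $[y]$ to $Y$.

\subsection{Balancing at the support vertices}

\begin{theorem}\label{thm:many-support}
For every $\delta>0$ there is $D$, depending only on $\delta$, such that $T$ is
$A$-cordial whenever $\sigma\ge\delta m$ and $m\ge Dk$.
\end{theorem}
\begin{proof}[\bf Proof.]
Let $s$ be an integer that is large in terms of $\delta$. Put $D=s^2$ and
$\tau=m/(sk)\ge s$. By Lemma~\ref{lem:tree}, there is a nonempty closed set $S$
in $T^\circ$ such that $|S|\le2m/s$ and all components of $T^\circ-S$ have at
most $s$ vertices. Lemma~\ref{lem:greedy} with $K=3|S|/k$ labels $S$ with load
$O(\tau)$.

For each component, choose independent uniform elements $a,b\in A$, and label
its two bipartition classes by $a$ and $b$. Record three multisets: the labels
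of its vertices, the labels of the edges of $T^\circ$ that meet it, and the
labels of its support vertices. Each of these labels is uniformly distributed,
and there are at most $3s+1$ of them. By Lemma~\ref{lem:round}, $T^\circ$ has a
labeling in which every coordinate of $X$ and $Y$ is $m/k+O(\tau)$, and every
element of $A$ occurs on at least $(\delta s-O(1))\tau$ support vertices.

Let $M$ be the load. The multisets $M\one+[0]-X$ and $M\one-Y$ have the same
positive size, and their multiplicities are $O(\tau)$. Lemma~\ref{lem:match}
with $W=A$ matches them using each difference $O(\tau)$ times. Since $s$ is
large, all the pairs can be realized at distinct support vertices. Now
$X=M\one+[0]$ and $Y=M\one$, so Lemma~\ref{lem:finish} applies.
\end{proof}

\subsection{Balancing along bare paths}
The Erd\H os--Ginzburg--Ziv theorem \cite{EGZ} states that any sequence of
$2k-1$ elements of $A$ has $k$ terms with sum zero. Consequently, a multiset
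with sum zero and size divisible by $k$ splits into multisets of size $k$ and
sum zero.

\begin{theorem}\label{thm:many-paths}
There are absolute constants $\delta>0$ and $D$ such that $T$ is $A$-cordial
whenever $\sigma<\delta m$ and $m\ge Dk$.
\end{theorem}
\begin{proof}[\bf Proof.]
Let $\ell$ be a large even constant, and put $D=1/\delta=20\ell^2$. The implied
constants below do not depend on $\ell$. Take the bare paths of length $\ell$
from Lemma~\ref{lem:paths}, and drop between $1$ and $2k$ of them so that the
number $N$ of remaining paths is divisible by $2k$. At most
$2\ell(\sigma+k)\le m/(5\ell)$ edges of $T^\circ$ are uncovered, so
$N\ge m/(2\ell)$. Write the paths as $v_{j,0}v_{j,1}\cdots v_{j,\ell}$ for
$1\le j\le N$. Put $t=N/k$, which is even. Fix balanced multisets $X^*$ and
$Y^*$ of sizes $n$ and $n-1$.

We first label the vertices outside the paths and near their ends. Deleting the
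interiors of the $N$ paths from $T^\circ$ leaves a forest with $N+1$ components
and at most $N$ edges. Label it with load $O(t)$ by Lemma~\ref{lem:greedy}. By
Lemma~\ref{lem:finish}, we can label the leaves of $T$ so that their
contributions to $X$ and $Y$ have oscillation at most two. Next label the
vertices $v_{j,1}$ by a flat sequence $(a_j)$ such that no label occurs on more
than $t+1$ of the edges $v_{j,0}v_{j,1}$. Such a sequence is given by
Corollary~\ref{cor:hall}(i), applied to the sequence of labels of the $v_{j,0}$
with one term altered to make its sum zero. In the same way, label the vertices
$v_{j,\ell-1}$ by a flat sequence $(p_j)$.

Choose one leaf of $T$ and one interior vertex of a dropped path. Adding $u$
and $u'$ to their labels changes the sums of $X$ and $Y$ by $u+u'$ and $u+2u'$.
These two changes can be prescribed arbitrarily. So we may assume that
\begin{equation}\label{eq:residual}
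 X^*-X\ \text{ and }\ Y^*-Y\ \text{ have sum zero and oscillation }O(t).
\end{equation}

We next correct the edge labels. The vector $Y^*-Y$ has size $(\ell-2)N$.
Hence, for some even absolute constant $c>0$,
\[
 W=Y^*-Y-(\ell-2-c)t\one
\]
is a multiset of size $cN$ and sum zero. Split it into sequences
$(w^1_j),\dots,(w^c_j)$, each of length $N$ and sum zero. By
Corollary~\ref{cor:hall}(i), there are flat sequences $(y_j)$ and $(y'_j)$ with
\begin{equation}\label{eq:close}
 y_j-y'_j=p_j-a_j-(w^1_j-w^2_j+\dots-w^c_j).
\end{equation}
Given $b_j\in A$, label $v_{j,2},\dots,v_{j,c+5}$ so that the successive edges,
starting from $v_{j,1}$, have labels
\[
 b_j,\ w^1_j,\ \dots,\ w^c_j,\ y_j,\ y'_j,\ b_j.
\]
By \eqref{eq:close}, $v_{j,c+5}$ receives the label $p_j$, whatever $b_j$ is.
Each of the other $c+3$ new vertex labels is $\pm b_j$ plus a fixed element.
Applying Lemma~\ref{lem:round} to uniformly random $b_j$, we choose them so
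that every element occurs $O(t)$ times among the $b_j$ and these vertex labels.
After changing $b_1$, we also have $\sum_jb_j=0$. Now $(a_j)$ and all $c+4$
sequences of edge labels have sum zero. Therefore, for each $r\le c+5$ with
$r\ge2$, the labels of $v_{1,r},\dots,v_{N,r}$ have sum zero.

Give $v_{j,r}$ the label $p_j$ for every odd $r$ with $c+5<r<\ell-1$. Each path
has $R=(\ell-c-6)/2$ unlabeled vertices left, which we call slots. Putting $x$
in a slot of the $j$th path adds $[x]$ to $X$ and $2[x+p_j]$ to $Y$. For some
absolute constant $c'\in\mathbb N$,
\[
 W'=(c'+1)t\one-\sum_j[b_j]
\]
is a multiset of size $c'N$ and sum zero. Take $c'$ slots from each path. By
Corollary~\ref{cor:hall}(ii), we can assign the elements $w$ of $W'$ to these
slots so that the corresponding elements $w-p_j$ form a flat sequence. Label
the slots by these elements, which adds $2W'$ to $Y$. By the definitions of $W$
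and $W'$, the vector $Y^*-Y$ is now a multiple of $\one$.

It remains to correct the vertex labels. All labels added since
\eqref{eq:residual} together have sum zero and oscillation $O(t)$, so the same
still holds for $X^*-X$. Its average coordinate is $(R-c')t$, so it is
nonnegative if $\ell$ is large. By Corollary~\ref{cor:hall}(ii), its elements
can be placed in the remaining slots so that $Y$ increases by a multiple of
$\one$. Then $X=X^*$, and $Y^*-Y$ is a multiple of $\one$ of size zero. Thus
$Y=Y^*$.
\end{proof}

\section{Trees with few inner vertices}\label{sec:few}
If $m=O(k)$ and $n/k$ is large, then almost all vertices are leaves, but their
neighbors may carry very few different labels. Call a labeling of a subtree
\emph{neutral} if $X=Y+[c]$ for some $c\in A$. We first show that a suitable
neutral labeling of bounded load is enough. We then construct one, using either
bare paths or support vertices.

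\subsection{Labeling the vertices with most leaves}
Fix subgroups $\{0\}=H_0\subsetneq H_1\subsetneq\dots\subsetneq H_d=A$ with
$H_j=H_{j-1}+\langle g_j\rangle$. A \emph{ball} is a set
$H_{j-1}+\{-q,\dots,q\}g_j$ with $q\ge0$. The balls form a chain from $\{0\}$
to $A$, in which each is at most three times as large as the previous one. For
$1\le z\le k$, let $B(z)$ be the largest ball of size at most $z$. Then
$|B(z)|>z/3$.

A \emph{box} is a translate of a set $H_{j-1}+\{0,\dots,q-1\}g_j$ with
$1\le q\le[H_j:H_{j-1}]$. A box with more than one element has such a
description with $q\ge2$. It therefore splits into two boxes, each containing
at least a third of it. For a box $I$, the set $I-I$ is a ball of size at most
$2|I|-1$. Hence
\begin{equation}\label{eq:box}
 I-I\subseteq B(z)\qquad\text{whenever }|I|\le(z+1)/2.
\end{equation}

\begin{lemma}\label{lem:tile}
Let $k\ge z_1\ge\dots\ge z_r\ge1$ and $\sum_jz_j\ge6k$. For some $r'\le r$,
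there is a partition of $A$ into boxes $I_1,\dots,I_{r'}$ with
$z_j/6\le|I_j|\le(z_j+1)/2$.
\end{lemma}
\begin{proof}[\bf Proof.]
Before step $j$, we keep the uncovered part of $A$ partitioned into boxes of
size at least $z_j/6$, beginning with the single box $A$. Take one of them.
While it has more than $(z_j+1)/2$ elements, split it as above and pass to one
of the two parts. Every part created has more than $z_j/6$ elements. Let $I_j$
be the final box. Since $\sum_jz_j/6\ge k$, the group is covered after at most
$r$ steps.
\end{proof}

\begin{lemma}\label{lem:heavy}
Let $B$ be a ball of size $h\le m$, and let $S_0\subseteq V(T^\circ)$. There
are a closed set $S\supseteq S_0$ in $T^\circ$ with
$h\le|S|\le2(|S_0|+h)$, and a labeling $f:S\to B$ of load $O(m/h)$, with the
following property.

Let $T'\supseteq T^\circ$ be a subtree containing no leaf of $T$ adjacent to
$S$. Suppose that $T'$ has a neutral labeling of load $M$ which agrees with $f$
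on the support vertices in $S$, and that
\begin{equation}\label{eq:enough}
 h(n-m)\ge168Mmk.
\end{equation}
Then $T$ is $A$-cordial.
\end{lemma}
\begin{proof}[\bf Proof.]
List the inner vertices as $u_1,\dots,u_m$, where $u_j$ is adjacent to $w_j$
leaves and $w_1\ge\dots\ge w_m$. Let $S$ be the ordered set obtained from
Lemma~\ref{lem:tree}(ii), applied to $u_1,\dots,u_h$ followed by the other
vertices of $S_0$. In this proof $z$ ranges over the numbers $1,2,4,\dots$ with
$2z-1\le h$. Put $U_z=\{u_z,\dots,u_{2z-1}\}$.

Apply Lemma~\ref{lem:greedy} with $K=576+3m/h$ and the following offers. A
vertex of $U_z$ is offered the elements of $B(z)$ not yet used on $U_z$ if
there are more than $z/48$ of them, and all of $B(z)$ otherwise. Every other
vertex is offered $B$. The offers are large enough, because $U_z$ lies among
the first $4z$ vertices of $S$. We obtain $f:S\to B$ of load $O(m/h)$. Since
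$|U_z|\ge|B(z)|$, we have
\begin{equation}\label{eq:cover}
 |B(z)\setminus f(U_z)|\le z/48.
\end{equation}

Now consider a neutral labeling of $T'$ as in the statement, with $X=Y+[c]$.
Put $s=2M$ and $Z=s\one-Y$. All multiplicities of $Z$ lie between $s/2$ and
$s$. The intervals $\{2z-1,\dots,4z-2\}$ cover $\{1,\dots,h\}$, and so
\[
 \sum_z2z\,w_{2z-1}\ge\sum_{j\le h}w_j\ge\frac{h(n-m)}m\ge84sk.
\]
As $\sum_zz\le h\le k$, it follows that
$\sum_zz\lfloor w_{2z-1}/(6s)\rfloor\ge6k$. Apply Lemma~\ref{lem:tile} to the
sequence containing $\lfloor w_{2z-1}/(6s)\rfloor$ copies of each $z$.

Let $I$ be a box assigned to a copy of $z$. The restriction of $Z$ to $I$ has
size at least $sz/12$. By \eqref{eq:box}, \eqref{eq:cover} and
Lemma~\ref{lem:match}, it can be matched with itself so that every difference
lies in $f(U_z)$ and occurs at most $6s$ times. Over all boxes assigned to $z$,
each difference occurs at most $w_{2z-1}$ times. If there is such a box, then
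each vertex of $U_z$ is a support vertex. It thus carries its label from $f$,
and it has at least $w_{2z-1}$ unlabeled leaves. So all the pairs can be
realized. This adds $Z$ to both $X$ and $Y$, giving $X=s\one+[c]$ and
$Y=s\one$. Lemma~\ref{lem:finish} completes the proof.
\end{proof}

\subsection{Neutralizing along bare paths}
As far as $X-Y$ is concerned, a long path with prescribed ends can play the
role of a single edge with any label we like.

\begin{lemma}\label{lem:wild}
For any $p,q,y\in A$ there is a random sequence $z_0=p,z_1,\dots,z_{159}=q$ in
which each of $z_1,\dots,z_{158}$ is uniformly distributed on $A$, and which
always satisfies
\[
 \sum_{j=1}^{159}[z_{j-1}+z_j]=[y]+\sum_{j=1}^{158}[z_j].
\]
\end{lemma}
\begin{proof}[\bf Proof.]
Take three free letters $\fa,\fb,\fc$ and four special letters
$\alpha,\beta,\gamma,\omega$. Call a word \emph{good} if its letters are
distinct and at most one is special. There are $78$ good words of length three.
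We regard a word $\lambda_1\lambda_2\lambda_3$ as an arc with tail
$\lambda_1\lambda_2$, head $\lambda_2\lambda_3$ and color $\lambda_1\lambda_3$.
Given an integer combination of arcs, the \emph{profile} of a two-letter word
is the triple counting its occurrences as a tail, a head and a color. We shall
build a digraph in which every good two-letter word has a profile with three
equal entries.

Start with two copies of each good arc. This has the desired property, since
goodness is invariant under permuting positions. Add the arcs $\alpha\beta\fa$,
$\alpha\fa\omega$ and $\fa\gamma\omega$. They contribute the tail
$\alpha\beta$, the head $\gamma\omega$, the color $\alpha\omega$, and the
following profiles of good words:
\[
 \alpha\fa:(1,0,1),\qquad\beta\fa:(0,1,0),\qquad
 \fa\gamma:(1,0,0),\qquad\fa\omega:(0,1,1).
\]
For a special letter $\xi$, let
\[
 \Phi_\xi=(\fb\xi\fa)+(\fb\fa\xi)+(\fc\fb\xi)-(\fc\fa\xi).
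\]
In $\Phi_\xi$, the word $\xi\fa$ has profile $(0,1,0)$, the word $\fb\xi$ has
profile $(1,1,1)$, and all other words containing $\xi$ have profile zero. The
profiles of words in free letters do not depend on $\xi$. Let $\Phi'_\xi$ be
obtained by writing each word of $\Phi_\xi$ backwards. It gives $\fa\xi$ the
profile $(1,0,0)$ and $\xi\fb$ the profile $(1,1,1)$. Hence adding
$\Phi_\alpha-\Phi_\beta+\Phi'_\omega-\Phi'_\gamma$ restores the desired
property.

The resulting digraph has $159$ arcs, and each good arc occurs at least once.
It is weakly connected. Indeed, $\alpha\beta$ and $\gamma\omega$ are adjacent
to good words, and every good word is adjacent to a word in free letters. The
six words in free letters form two directed triangles, which are joined by
$\fa\fb\to\fb\alpha\to\alpha\fa\to\fa\fc$. Therefore there is an Euler trail
from $\alpha\beta$ to $\gamma\omega$. Its multiset of colors consists of its
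interior vertices, all of which are good, together with $\alpha\omega$.

Put $u(\alpha)=0$, $u(\beta)=-p$, $u(\gamma)=q-y$ and $u(\omega)=-y$, and let
$u(\fa),u(\fb),u(\fc)$ be independent uniform elements of $A$. Give the word
$\lambda_1\lambda_2$ the value $u(\lambda_1)-u(\lambda_2)$. The values of the
tail and head of an arc add up to the value of its color, and every good word
has a uniformly distributed value. The values along the trail form the required
sequence.
\end{proof}

\begin{theorem}\label{thm:few-paths}
For every $D\ge1$ there is $C$, depending only on $D$, such that $T$ is
$A$-cordial whenever $\sigma<10^{-6}m$, $m\le Dk$ and $n\ge Ck$.
\end{theorem}
\begin{proof}[\bf Proof.]
Apply Lemma~\ref{lem:heavy} with $S_0=V(T^\circ)$ and $B=B(\min\{m,k\})$. Then
$m/h\le3D$, and we get a labeling $f$ of $T^\circ$ with load $O(D)$. By
Lemma~\ref{lem:paths}, there are $N$ edge-disjoint bare paths of length $318$
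that leave $e\le636\sigma$ edges of $T^\circ$ uncovered. Here $N\ge m/400>e$.
Erase the labels of the interior vertices of these paths. No support vertex is
affected. Let $X_0$ and $Y_0$ be the multisets for the remaining labeling. They
have sizes $e+N+1$ and $e$.

Choose $c\in X_0$ and a balanced multiset $Q$ of size $N-e$. Label the $N$
middle vertices of the paths by the elements of $Y_0+Q$. Assign the $2N$
elements of $X_0-[c]+Q$ to the $2N$ half-paths. Label each half-path by
Lemma~\ref{lem:wild}, taking $y$ to be its assigned element. If $J$ is the
multiset of interior labels of the half-paths, then
\[
 X=X_0+Y_0+Q+J,\qquad Y=Y_0+X_0-[c]+Q+J.
\]
So the labeling is neutral. Every coordinate of $\mathbb EJ$ is at most
$m/k\le D$. By Lemma~\ref{lem:round}, some outcome has load $M=O(D)$. For large
$C$ we have \eqref{eq:enough}, and Lemma~\ref{lem:heavy} applies with
$T'=T^\circ$.
\end{proof}

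\subsection{Neutralizing at the support vertices}

\begin{theorem}\label{thm:few-support}
For all $\delta>0$ and $D\ge1$ there is $C$, depending only on $\delta$ and
$D$, such that $T$ is $A$-cordial whenever $\sigma\ge\delta m$,
$C\le m\le Dk$ and $n\ge Ck$.
\end{theorem}
\begin{proof}[\bf Proof.]
Let $s$ be an integer that is large in terms of $\delta$, and assume
$C\ge Ds^3$. Let $B=B(m/(Ds^3))$ and $h=|B|$, and write $B=H+\{-q,\dots,q\}g$.
For an integer $r\ge1$, put $B_r=H+\{-rq,\dots,rq\}g$. Let $\mu_r$ be the
distribution of $u+jg$, where $u\in H$ and $j\in\{-rq,\dots,rq\}$ are
independent and uniform. The probabilities of any two elements of $B_r$ differ
by a factor of at most two, so they lie between $1/(2|B_r|)$ and $2/|B_r|$.
Moreover,
\begin{equation}\label{eq:sizes}
 |B_{3s}|\le3|B_s|,\qquad |B_{4s}|\le4sh\le4m/s^2.
\end{equation}
Put $\mu=\mu_{3s}$. Translating $\mu$ by an element of $B$ changes it by at
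most $2q/(6sq+1)\le1/s$ in $\ell_1$-norm.

There is a random pair $(a,b)$ such that $a$, $b$ and $a+b$ all have
distribution $\mu$. To see this, put $L=3sq$, and define $\pi(j)=j+L$ for
$-L\le j\le0$ and $\pi(j)=j-L-1$ for $1\le j\le L$. Both $\pi$ and
$j\mapsto j+\pi(j)$ permute $\{-L,\dots,L\}$. So we can take $a=u+jg$ and
$b=u'+\pi(j)g$, with $u,u'\in H$ and $j$ independent and uniform.

We first find a labeling of $T^\circ$ that is nearly neutral. Let $S_0$ be the
set given by Lemma~\ref{lem:tree}(iii) for $T^\circ$ and $s$. Take $S$ and $f$
from Lemma~\ref{lem:heavy}, so that $|S|\le4m/s$. Label the two bipartition
classes of each component of $T^\circ-S$ by a copy of $(a,b)$. Each vertex and
each edge of a component has a label with distribution $\mu$. The label of an
edge from a component to $S$ is distributed as a translate of $\mu$ by an
element of $B$. Thus $\|\mathbb E(X-Y)\|_1=O(m/s)$, and all labels lie in
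$B_{4s}$.

Apply Lemma~\ref{lem:round} to the same three multisets as in the proof of
Theorem~\ref{thm:many-support}. The error is $O(s)$ in each coordinate. By
\eqref{eq:sizes}, we obtain a labeling with load $O(m/h+s)$ and
$\|X-Y\|_1=O(m/s)$, in which every element of $B_{3s}$ occurs on at least
\begin{equation}\label{eq:supply}
 \frac{\sigma-|S|}{2|B_{3s}|}-O(s)
 \ge\left(\frac\delta2-O(1/s)\right)\frac m{|B_{3s}|}
\end{equation}
support vertices outside $S$.

We now remove the error. Pair the positive and negative parts of $Y+[0]-X$ to
write
\[
 Y+[0]-X=\sum_{j=1}^N([a_j]-[b_j]),\qquad N=O(m/s),\quad a_j,b_j\in B_{4s}.
\]
For each $j$ there is a sequence $a_j=x_0,x_1,\dots,x_8=b_j$ whose successive
differences lie in $B_s$. Add independent samples from $\mu_s$ to
$x_1,\dots,x_7$. The eight differences now lie in $B_{3s}$. Each difference,
and each of $x_1,\dots,x_7$, takes any given value with probability at most
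$2/|B_s|\le6/|B_{3s}|$. By Lemma~\ref{lem:round}, we can choose the $N$
sequences so that every element occurs
\[
 O\left(\frac N{|B_{3s}|}+1\right)=O\left(\frac m{s|B_{3s}|}\right)
\]
times among their differences and interior terms. As $s$ is large, this is less
than \eqref{eq:supply}. So all pairs $(x_{r-1},x_r)$ from all the sequences can
be realized at distinct support vertices outside $S$.

The $j$th sequence adds $[a_j]-[b_j]$ to $X-Y$. Hence $X=Y+[0]$ for the
resulting labeled subtree $T'$. Both its load and $m/h\le3Ds^3$ are bounded in
terms of $\delta$ and $D$. Therefore \eqref{eq:enough} holds for large $C$, and
Lemma~\ref{lem:heavy} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We may assume that $k=|A|\ge2$. Let $\delta$ be the smaller of $10^{-6}$ and
the constant $\delta$ in Theorem~\ref{thm:many-paths}. Choose $D\ge1$ large
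enough for Theorems~\ref{thm:many-support} and~\ref{thm:many-paths}. Then
choose $C\ge3$ large enough for Theorems~\ref{thm:few-paths}
and~\ref{thm:few-support}. All three constants are absolute.

Let $T$ have $n\ge Ck$ vertices. By Lemma~\ref{lem:trivial}, we may assume that
$m>n/k\ge C$. If $m\ge Dk$, apply Theorem~\ref{thm:many-support} when
$\sigma\ge\delta m$, and Theorem~\ref{thm:many-paths} otherwise. If $m<Dk$,
apply Theorem~\ref{thm:few-support} when $\sigma\ge\delta m$, and
Theorem~\ref{thm:few-paths} otherwise.
\end{proof}

\section{Equitable labelings}\label{sec:equitable}
From now on the labels come from $\Lambda=\{0,\dots,k-1\}$, and edges are
labeled by absolute differences. We keep the notation $X$, $Y$, $[a]$ and
$\one$. We first solve a fractional version of the problem, with room for a
perturbation.

\begin{lemma}\label{lem:coupling}
Let $\alpha,\gamma\in\R^\Lambda$ each have coordinates adding up to one.
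Suppose that $\alpha(a)$ and $\gamma(a)$ are within $1/(16k^2)$ of $1/k$ for
every $a\ne0$. Then there is a random pair $(a,b)\in\Lambda^2$ such that $a$
and $b$ have distribution $\alpha$, and $|a-b|$ has distribution $\gamma$.
\end{lemma}
\begin{proof}[\bf Proof.]
Consider real weights of total one on the unordered pairs $\{a,b\}$, where
$a=b$ is allowed. We say that they represent the corresponding combination of
the vectors $\bigl(\frac12([a]+[b]),[\,|a-b|\,]\bigr)$. It is enough to
represent $(\alpha,\gamma)$ by nonnegative weights, since we can then sample a
pair and order it at random.

Let $\pi_0$ give weight $1/k$ to each pair of consecutive terms of the
permutation $0,k-1,1,k-2,\dots$ of $\Lambda$, and weight $1/(2k)$ to $\{a,a\}$
for each of its two end terms $a$. This represents $(\one/k,\one/k)$.

Put $\theta=1/(4k)$, and define $\alpha',\gamma'$ by
$\alpha=(1-\theta)\one/k+\theta\alpha'$ and
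$\gamma=(1-\theta)\one/k+\theta\gamma'$. For $a\ne0$, both $\alpha'(a)$ and
$\gamma'(a)$ lie in $[3/(4k),5/(4k)]$. For each $a\ne0$, let $\pi_1$ give
weight $\gamma'(a)$ to $\{0,a\}$ and weight $\alpha'(a)-\gamma'(a)/2$ to
$\{a,a\}$. These weights are positive and have total less than two. Put the
remaining weight, which exceeds $-1$, on $\{0,0\}$. Then $\pi_1$ represents
$(\alpha',\gamma')$, so $(1-\theta)\pi_0+\theta\pi_1$ represents
$(\alpha,\gamma)$. Its weight on $\{0,0\}$ is at least
$(1-\theta)/(2k)-\theta\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:equitable}]
Let $n\ge Ck^7$ with $C$ large. By Lemma~\ref{lem:trivial}, we may assume that
$m>n/k$. Put $s=800k^2$ and $E=5s$.

We first choose $20kE$ vertices of a common degree $d\in\{1,2\}$, with pairwise
disjoint closed neighborhoods, all of whose neighbors have degree between $2$
and $80k$. If $\sigma\ge m/20$, then at least half of the support vertices have
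degree at most $4n/\sigma\le80k$, and we take leaves at distinct such vertices.
Otherwise Lemma~\ref{lem:paths} gives at least $(m-1)/4-m/10$ edge-disjoint
bare paths of length four, and we take middle vertices of these paths.

For $a\in\Lambda$, let $\bar a\in\{0,1\}$ be the parity of $a$, and put
$\hat a=(a+\bar a)/2$. Then $|a-\hat a|=|\bar a-\hat a|$. A \emph{switch} is a
chosen vertex with fixed labels on its neighbors and two permitted labels of
its own. We use the following types, where $2\le a\le k-1$.
\begin{center}
\begin{tabular}{clccc}
\toprule
Type&Labels of the neighbors&Move&Change in $X$&Change in $Y$\\
\midrule
$\mathrm I_a$&$0$, and also $\hat a$ if $d=2$&$\bar a\to a$
  &$[a]-[\bar a]$&$[a]-[\bar a]$\\
$\mathrm{II}_a$&all $\hat a$&$\bar a\to a$&$[a]-[\bar a]$&$0$\\
$\mathrm{III}$&all $0$&$0\to1$&$[1]-[0]$&$d([1]-[0])$\\
$\mathrm{IV}$&$0$ and $1$&$0\to1$&$(3-d)([1]-[0])$&$0$\\
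\bottomrule
\end{tabular}
\end{center}
When $d=1$, a switch of type IV consists of two leaves that move together,
whose neighbors have labels $0$ and $1$. Reversing a move negates its effect.
In each of the two states, install $2E$ switches of each type $\mathrm I_a$ and
$\mathrm{II}_a$, and $2kE$ switches of each of the types III and IV. This uses
at most $20kE$ chosen vertices.

By Lemma~\ref{lem:tree}, there is a closed set $S$ in $T$, containing all
labeled vertices and their neighbors, such that the components of $T-S$ have at
most $s$ vertices and
\[
 |S|\le2n/s+O(k^4)\le4n/s.
\]
Give the label $0$ to the unlabeled vertices of $S$, and let $X_S,Y_S$ be the
resulting multisets. Only $O(k^4)$ vertices and edges of $T[S]$ have nonzero
labels. Put $\rho=n/(200k^3)$. For large $C$ and $a\ne0$, the numbers $X_S(a)$,
$Y_S(a)$, $|S|/k$ and $e(T[S])/k$ all lie in $[0,\rho]$.

Let $e_1$ be the number of edges of $T-S$, and $e_2$ the number of edges
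between $T-S$ and $S$. By Lemma~\ref{lem:tree}(i), at most $|S|$ inner vertices
are isolated in $T-S$. Hence $e_1\ge(m-2|S|)/2\ge n/(4k)$. Define
$\alpha,\gamma$ by
\begin{equation}\label{eq:targets}
 X_S+(n-|S|)\alpha=\frac nk\one,\qquad
 Y_S+e_2\alpha+e_1\gamma=\frac{n-1}k\one.
\end{equation}
The coordinates of each add up to one, and for $a\ne0$ we have
\[
 \left|\alpha(a)-\frac1k\right|\le\frac{2\rho}n<\frac1{16k^2},\qquad
 \left|\gamma(a)-\frac1k\right|\le\frac{3\rho}{e_1}
 \le\frac{12}{200k^2}<\frac1{16k^2}.
\]
Label the two bipartition classes of each component of $T-S$ by a random pair
from Lemma~\ref{lem:coupling}. All neighbors of these components have label
$0$, so $\mathbb EX$ and $\mathbb EY$ are the two vectors in
\eqref{eq:targets}. Lemma~\ref{lem:round} gives a labeling that deviates from
them by at most $4s+2$ in every coordinate.

Let $X^*,Y^*$ be balanced multisets of sizes $n$ and $n-1$, and put
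\[
 x=\sum_{a\text{ odd}}(X^*-X)(a),\qquad y=\sum_{a\text{ odd}}(Y^*-Y)(a).
\]
If $d=2$, we make $y$ even by changing the label of one leaf if necessary. This
affects no switch. If $d=1$, we choose $X^*,Y^*$ so that $x-y$ is even. This is
possible because one of $n,n-1$ is not divisible by $k$. The corresponding
multiset has different multiplicities at some two consecutive labels, and
exchanging them changes the parity of $x-y$. In both cases, all coordinates of
$X^*-X$ and $Y^*-Y$ are at most $E$ in absolute value.

Use at most $E$ switches of each type $\mathrm I_a$ to make $Y$ agree with
$Y^*$ outside $\{0,1\}$. Then use at most $2E$ switches of each type
$\mathrm{II}_a$ to do the same for $X$ and $X^*$. These moves preserve $x$ and
$y$, so now
\[
 X^*-X=x([1]-[0]),\qquad Y^*-Y=y([1]-[0]),\qquad|x|,|y|\le kE.
\]
Using $|y|/d$ switches of type III gives $Y=Y^*$ and replaces $x$ by $x-y/d$.
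This integer is divisible by $3-d$ and has absolute value at most $2kE$. So
switches of type IV give $X=X^*$, and the labeling is $k$-equitable.
\end{proof}

\end{document}
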